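\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\SL}{\mathbf{SLat}}
\newcommand{\ITT}{\mathsf{ITT}}
\newcommand{\FE}{\mathsf{FE}_{\U}}
\newcommand{\CUA}{\mathsf{CUA}_{\U}}
\newcommand{\CCUA}{\mathsf{CCUA}_{\U}}
\newcommand{\FamCUA}{\mathsf{FamCUA}_{\U}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\triv}{\{\bot\}}
\newcommand{\at}[1]{\langle #1\rangle}

\title{Categorical Univalence in a Model of Semilattices}
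\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavallo and H\"ofer proved that function extensionality does not follow from familial categorical univalence, the axiom that identifications between families of small types correspond to isomorphisms of families. Their proof analyzes Von Glehn's polynomial model over a cubical model of homotopy type theory. We give a short proof that starts from the groupoid model. Attaching a semilattice to each object of a groupoid yields a model that refutes function extensionality, and in which the axiom comes down to the fact that $x\vee y=\bot$ implies $x=\bot$.
\end{abstract}

\section{Introduction}

Voevodsky showed that his univalence axiom implies function extensionality. In 2013, Dorais~\cite{Dorais} asked whether this remains true if the axiom is stated for maps that are invertible up to an identification of functions, instead of up to homotopy. Cavallo and H\"ofer~\cite{CH} proved that it does not, even when the modified axiom is imposed on all families of small types. We give a simpler proof of their theorem.

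We use the same theory $\ITT$ as they do. It has $\Sigma$, $\Pi$, intensional identity, binary coproduct, empty and unit types, and one universe $\U$ closed under all of these. All $\beta$ rules are strict, as are the $\eta$ rules for $\Sigma$, $\Pi$ and the unit type. We write $\Id$ for identity types and keep $=$ for equality in the metatheory. A \emph{homotopy} is an element of $f\sim g:=\prod_a\Id(fa,ga)$, and an \emph{equivalence} is a map with a left and a right inverse up to homotopy.

\begin{definition}
\emph{Function extensionality in $\U$} ($\FE$) asserts that the canonical map $\Id(f,g)\to(f\sim g)$ is an equivalence for all $A:\U$, $B:A\to\U$ and $f,g:\prod_{a:A}B(a)$.
\end{definition}

For $I:\U$ and $A,B:I\to\U$, put $\Map(A,B):=\prod_{i:I}A(i)\to B(i)$, with pointwise identities and composition. The isomorphisms of this wild category form the type
\[
\Iso(A,B):=\sum_{f:\Map(A,B)}\Big(\sum_{s:\Map(B,A)}\Id(f\circ s,\id)\Big)\times\Big(\sum_{r:\Map(B,A)}\Id(r\circ f,\id)\Big).
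\]

\begin{definition}[\cite{CH}]
\emph{Familial categorical univalence} ($\FamCUA$) asserts that, for all $I:\U$ and $A,B:I\to\U$, the map $\Id(A,B)\to\Iso(A,B)$ sending $\refl$ to the identity isomorphism is an equivalence. The case $I=1$ is Dorais' axiom, \emph{categorical univalence} ($\CUA$).
\end{definition}

\begin{theorem}[Cavallo and H\"ofer]\label{thm:main}
There is a model of $\ITT+\FamCUA+\neg\FE$ in which the empty type has no closed term. In particular, $\ITT+\FamCUA\nvdash\FE$.
\end{theorem}

In our model, a small type is a set with a semilattice attached to each point. A function acts on the points and on the semilattices. A homotopy compares only the actions on points, so $\FE$ fails. An identification of functions compares both actions, so $\Iso(A,B)$ consists of isomorphisms in the ordinary sense. We take ordinary isomorphisms as the identifications in the universe. It then remains to check that an isomorphism of $I$-indexed families cannot depend on the semilattices of $I$, which is a one-line calculation.

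The use of types with two layers comes from the polynomial model~\cite{Glehn,CH}. The savings come from what we put in each layer. Semilattices have biproducts, so functions are described by plain homomorphisms, and we need no theory of partial maps. Groupoids make each $\Map(A,B)$ a set, so we verify the axiom by ordinary equations between maps, and we need no cubical or simplicial model. Besides the standard interpretation of type theory in categories with families~\cite{Dybjer,Hofmann}, we rely only on the groupoid model and the fundamental theorem of identity types.

\subsection{Outline}

Section~\ref{sec:prelim} recalls the groupoid model, and Section~\ref{sec:model} builds our model on it. We verify $\FamCUA$ in Section~\ref{sec:famcua} and refute $\FE$ in Section~\ref{sec:fe}, which completes the proof. Section~\ref{sec:variations} recovers two further separations from~\cite{CH}, and Section~\ref{sec:related} discusses related work.

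\section{Groupoids and semilattices}\label{sec:prelim}

\subsection{The groupoid model}

By a model we mean a category with families. We use the following structure of Hofmann and Streicher's groupoid model $\G$~\cite{HS}, all of which commutes strictly with reindexing.

\begin{enumerate}
\item A context is a groupoid $X$, and a type is a functor $A:X\to\mathbf{Gpd}$, whose action on morphisms we call \emph{transport}. The extension $X.A$ is the Grothendieck construction, and terms are sections of $X.A\to X$.
\item There are unit, $\Sigma$ and $\Pi$ types with strict $\beta$ and $\eta$. The fiber of $\sum_AB$ at $x$ is the Grothendieck construction of $B$ restricted to $A(x)$. The fiber of $\prod_AB$ is its groupoid of sections over $A(x)$. Transport acts componentwise on pairs and by conjugation on sections.
\item The fiber of $\Id(t,u)$ at $x$ is the set of morphisms $t(x)\to u(x)$ in $A(x)$. Given $p:\Id(t,u)$, based path induction transports a term of $C(t,\refl)$ along the morphisms $(x,t(x),\id)\to(x,u(x),p(x))$ determined by $p$. Its $\beta$ rule is strict.
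\end{enumerate}

We regard sets as discrete groupoids. A type is \emph{discrete} if its fibers are, and the type formers above preserve discreteness. A term of a discrete type is a choice of one element in each fiber, compatible with transport. We often describe types of $\G$ using variables.

\subsection{Families of semilattices}

A \emph{semilattice} is a commutative monoid $(V,\vee,\bot)$ with $x\vee x=x$. Semilattices and monoid homomorphisms form a category $\SL$, in which $\triv$ is both initial and terminal. Since $x\vee(x\vee y)=x\vee y$, we have
\begin{equation}\label{eq:positive}
x\vee y=\bot\quad\Longrightarrow\quad x=\bot .
\end{equation}

For functors $V,W:X\to\SL$, let $\Hom(V,W)$ be the discrete type over $X$ whose fiber at $x$ is the set of homomorphisms $V(x)\to W(x)$, with transport by conjugation. Its terms are the natural transformations $V\to W$. A functor $N:X.A\to\SL$ is in particular a discrete type. The fiber of $\prod_AN$ at $x$ is $\lim_{a\in A(x)}N(x,a)$, so pointwise operations make $\prod_AN$ a functor $X\to\SL$. There are isomorphisms of types, natural in $V$:
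\begin{align}
\Hom(V\times W,M)&\cong\Hom(W,M)\times\Hom(V,M),\label{eq:biproduct}\\
\textstyle\prod_{a:A}\Hom(V,N(a))&\cong\textstyle\Hom\big(V,\prod_{a:A}N(a)\big).\label{eq:limit}
\end{align}
The first restricts a homomorphism to the two factors, and its inverse sends $(\varphi,\psi)$ to $(v,w)\mapsto\psi(v)\vee\varphi(w)$. The second is the universal property of the limit.

\section{The semilattice model}\label{sec:model}

\begin{definition}
A \emph{bundle} $\Gamma$ is a groupoid $\Gamma_0$, called its \emph{base}, with a functor $\Gamma_1:\Gamma_0\to\SL$. A \emph{map} $\sigma:\Delta\to\Gamma$ is a functor $\sigma_0:\Delta_0\to\Gamma_0$ with a natural transformation $\sigma_1:\Delta_1\to\Gamma_1\sigma_0$.
\end{definition}

\begin{definition}
The model $\Sm$ has bundles as contexts and their maps as substitutions.
\begin{enumerate}
\item A type $A$ over $\Gamma$ is a type $A_0$ of $\G$ over $\Gamma_0$, its \emph{base}, with a functor $A_1:\Gamma_0.A_0\to\SL$.
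\item A term $t$ of $A$ is a term $t_0$ of $A_0$ with a natural transformation $t_1:\Gamma_1\to A_1t_0$.
\item Substitution along $\sigma$ reindexes all data along $\sigma_0$. For a term, it then precomposes the second component with $\sigma_1$.
\item The empty context is $(1,\triv)$. The extension $\Gamma.A$ has base $\Gamma_0.A_0$ and carries the semilattice $\Gamma_1(\gamma)\times A_1(\gamma,a)$ at $(\gamma,a)$.
\end{enumerate}
\end{definition}

By the universal properties of $\Gamma_0.A_0$ and of products, a map $\Delta\to\Gamma.A$ is the same as a map $\sigma:\Delta\to\Gamma$ with a term of $A\sigma$. Thus $\Sm$ is a category with families. Its closed types are just bundles.

For a type $A$ over $\Gamma$ and any functor $V:\Gamma_0\to\SL$, define a type of $\G$ over $\Gamma_0$ by
\[
A\at V:=\sum_{a:A_0}\Hom(V,A_1(a)).
\]
This is contravariant in $V$, and \emph{the terms of $A$ in $\Sm$ are the terms of $A\at{\Gamma_1}$ in $\G$}.

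\subsection{Type formers}

The constructions below are assembled from those of Section~\ref{sec:prelim} and fiberwise disjoint unions, so they commute strictly with reindexing along $\sigma_0$. For an operation on terms to be stable under substitution, it must also commute with precomposition by $\sigma_1$. This amounts to naturality in $V$.

\begin{proposition}
$\Sm$ has unit and $\Sigma$ types with strict $\beta$ and $\eta$. The unit type is $(1,\triv)$, and
\[
(\Sigma_AB)_0:=\sum_{a:A_0}B_0(a),\qquad(\Sigma_AB)_1(a,b):=A_1(a)\times B_1(a,b).
\]
\end{proposition}
\begin{proof}
The unit type has exactly one term in each context. A homomorphism into a product is a pair of homomorphisms, so $(\Sigma_AB)\at V\cong\sum_{(a,\varphi):A\at V}B(a)\at V$ naturally in $V$. Taking $V=\Gamma_1$ gives a natural bijection between terms of $\Sigma_AB$ and pairs of terms $t:A$ and $u:B(t)$.
\end{proof}

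\begin{proposition}
$\Sm$ has $\Pi$ types with strict $\beta$ and $\eta$, given by
\[
(\Pi_AB)_0:=\prod_{a:A_0}B(a)\at{A_1(a)},\qquad(\Pi_AB)_1(f):=\prod_{a:A_0}B_1(a,\bar fa),
\]
where $\bar fa:B_0(a)$ is the first component of $fa$.
\end{proposition}
\begin{proof}
Applying \eqref{eq:biproduct}, distributivity of $\Pi$ over $\Sigma$ in $\G$, and \eqref{eq:limit} in turn, we obtain
\begin{equation}\label{eq:curry}
\begin{aligned}
\prod_{a:A_0}B(a)\at{V\times A_1(a)}
&\cong\prod_{a:A_0}\ \sum_{(b,\varphi):B(a)\at{A_1(a)}}\Hom(V,B_1(a,b))\\
&\cong\sum_{f:(\Pi_AB)_0}\ \prod_{a:A_0}\Hom(V,B_1(a,\bar fa))
\ \cong\ (\Pi_AB)\at V,
\end{aligned}
\end{equation}
naturally in $V$. For $V=\Gamma_1$, the terms of the left side are the terms of $B$ over $\Gamma.A$, and those of the right side are the terms of $\Pi_AB$ over $\Gamma$. This natural bijection defines abstraction and application and gives both rules.
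\end{proof}

\begin{proposition}
$\Sm$ has identity types with strict $\beta$, given by $\Id(t,u):=(\Id(t_0,u_0),\triv)$.
\end{proposition}
\begin{proof}
Since $\triv$ is terminal, the terms of $\Id(t,u)$ are those of $\Id(t_0,u_0)$ in $\G$. This provides $\refl$. Let $C$ be a type over $\Gamma,\,a:A,\,q:\Id(t,a)$, and let $d:C(t,\refl)$ and $p:\Id(t,u)$ be terms over $\Gamma$. The data of $C$ involve only the base of its context. We may therefore apply path induction in $\G$ to the family $(a,q)\mapsto C(a,q)\at{\Gamma_1}$. It takes $d$ to a term of $C(u_0,p_0)\at{\Gamma_1}$, that is, a term of $C(u,p)$.

The $\beta$ rule is inherited from $\G$. The transport used lies over identities of $\Gamma_0$, so it acts on $\Hom(\Gamma_1,C_1)$ by postcomposition alone. Hence it commutes with precomposition by $\sigma_1$.
\end{proof}

\begin{proposition}
$\Sm$ has an empty type and binary coproducts with strict $\beta$.
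\end{proposition}
\begin{proof}
Let $0$ be the type with empty base. Then $\Gamma.0$ has empty base, and every type over it has a unique term. Let $(A+B)_0$ be the fiberwise disjoint union of $A_0$ and $B_0$, and let $(A+B)_1$ be $A_1$ on the first part and $B_1$ on the second. Then $\Gamma.(A+B)$ is the disjoint union of the bundles $\Gamma.A$ and $\Gamma.B$. Restriction to the two parts is thus a natural bijection from terms over $\Gamma.(A+B)$ to pairs of terms, and its inverse is the eliminator.
\end{proof}

Fix a Grothendieck universe $\mathcal V$; the hereditarily finite sets suffice. A bundle is \emph{small} if its base is discrete and both its base and its semilattices belong to $\mathcal V$. A type $A$ over $\Gamma$ is \emph{small} if each of its fibers $(A_0(\gamma),A_1(\gamma,-))$ is a small bundle.

\begin{proposition}
Let $\U_0$ be the groupoid of small bundles and their isomorphisms. Then $\U:=(\U_0,\triv)$ is a universe closed under all the type formers above.
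\end{proposition}
\begin{proof}
A term of $\U$ over $\Gamma$ is a functor $\Gamma_0\to\U_0$. It assigns a small bundle to each $\gamma$. To each $g:\gamma\to\gamma'$ it functorially assigns a bijection $a\mapsto ga$ of bases and isomorphisms $A_1(\gamma,a)\to A_1(\gamma',ga)$. These are exactly the data of a small type over $\Gamma$. We take this natural bijection as decoding, so it remains to see that the type formers preserve smallness. They preserve discreteness of bases, and $\mathcal V$ is closed under the sums, products and subsets used to form their fibers.
\end{proof}

Thus $\Sm$ is a model of $\ITT$. Its empty type has no closed term.

\section{Familial categorical univalence in the semilattice model}\label{sec:famcua}

We start with two properties that can be read off from the base of a type.

\begin{lemma}\label{lem:closed}
The closed terms of a closed type $T$ correspond bijectively to the objects of $T_0$. If $T_0$ is discrete and $t,u$ are closed terms of $T$, then $\Id(t,u)_0$ is a singleton when $t=u$ and is empty otherwise.
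\end{lemma}
\begin{proof}
The second component of a closed term is a homomorphism out of $\triv$, and there is exactly one. The second claim now follows from the definition of $\Id$.
\end{proof}

\begin{lemma}\label{lem:prop}
Let $T$ be a type over $\Gamma$ such that each groupoid $T_0(\gamma)$ has exactly one morphism between any two objects. Then $\prod_{x,y:T}\Id(x,y)$ has a term over $\Gamma$.
\end{lemma}
\begin{proof}
Over $\Gamma,\,x:T,\,y:T$, every fiber of $\Id(x,y)_0$ is a singleton, so it has a term in $\G$. This is also a term of $\Id(x,y)$ in $\Sm$, and we abstract over $x$ and $y$.
\end{proof}

\subsection{Isomorphisms over a bundle}

Fix a small bundle $I$, and let $F$ be the product groupoid $(\U_0)^{I_0}$. Its objects are the small types over $I$. A morphism $u:A\to B$ consists of bijections $u_i:A_0(i)\to B_0(i)$ and isomorphisms $u_{i,a}:A_1(i,a)\to B_1(i,u_ia)$. It induces an isomorphism of bundles $\hat u:I.A\to I.B$ over $I$, given by $(i,a)\mapsto(i,u_ia)$ on bases and by $\id\times u_{i,a}$ on semilattices. This assignment respects composition.

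\begin{lemma}\label{lem:rigid}
Every isomorphism of bundles $f:I.A\to I.B$ over $I$ is $\hat u$ for a unique $u:A\to B$ in $F$.
\end{lemma}
\begin{proof}
On bases, $f$ is given by unique bijections $u_i$. Fix a point $(i,a)$. The maps $f$ and $f^{-1}$ commute with the projections to $I$, so on the semilattices at $(i,a)$ and $(i,u_ia)$ they have the forms
\[
(v,x)\mapsto(v,\varphi(v,x))\qquad\text{and}\qquad(v,y)\mapsto(v,\psi(v,y)),
\]
where $v\in I_1(i)$ and $\varphi,\psi$ are homomorphisms. Evaluating $f\circ f^{-1}=\id$ at $(v,\bot)$ gives
\[
\bot=\varphi(v,\psi(v,\bot))=\varphi(v,\bot)\vee\varphi(\bot,\psi(v,\bot)).
\]
By \eqref{eq:positive}, $\varphi(v,\bot)=\bot$, and hence $\varphi(v,x)=\varphi(v,\bot)\vee\varphi(\bot,x)=\varphi(\bot,x)$. So $f$ acts as $\id\times u_{i,a}$ for a unique homomorphism $u_{i,a}$, namely $\varphi(\bot,-)$. This is bijective because $\id\times u_{i,a}$ is.
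\end{proof}

\subsection{Familial categorical univalence}

The fundamental theorem of identity types~\cite[Theorem 11.2.2]{Rijke} says that, for $x:X$, a family of maps $\Id(x,y)\to R(y)$ indexed by $y:X$ consists of equivalences if and only if $\sum_{y:X}R(y)$ is contractible. It is provable in $\ITT$, without function extensionality.

\begin{theorem}\label{thm:famcua}
$\Sm\vDash\FamCUA$.
\end{theorem}
\begin{proof}
By the fundamental theorem, it suffices to show that
\[
T:=\sum_{B:I\to\U}\Iso(A,B)
\]
is contractible in the context $I:\U,\ A:I\to\U$. It contains $A$ paired with the identity isomorphism, so we need only check the hypothesis of Lemma~\ref{lem:prop}. An object of the base of this context is a pair of closed terms $I,A$, and the fiber of $T_0$ there is the base of the corresponding closed instance of $T$. We fix $I$ and $A$ and compute this groupoid.

\emph{Families.} Since $\triv$ is terminal,
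\[
(I\to\U)_0=\prod_{i\in I_0}\ \sum_{X:\U_0}\Hom(I_1(i),\triv)\cong F,
\]
with application given by evaluation. Hence $T_0$ is the Grothendieck construction of the functor $B\mapsto\Iso(A,B)_0$ on $F$. This functor is set-valued, because $\Iso(A,B)$ is small.

\emph{Maps.} By definition, $\Map(A,B)_0=\prod_{i\in I_0}(A(i)\to B(i))\at{I_1(i)}$. So \eqref{eq:curry} gives a bijection
\[
\Map(A,B)_0\cong\prod_{i\in I_0}\ \prod_{a\in A_0(i)}\ \sum_{b\in B_0(i)}\Hom\big(I_1(i)\times A_1(i,a),\,B_1(i,b)\big),
\]
natural in $B\in F$. The right side is the set of bundle maps $I.A\to I.B$ over $I$. Transport along $u:B\to B'$ sends each pair $(b,\varphi)$ to $(u_ib,\,u_{i,b}\circ\varphi)$, so it is postcomposition with $\hat u$. On closed terms the bijection is uncurrying, so it preserves identities and composition, as in any category with families.

\emph{Isomorphisms.} An element of $\Iso(A,B)_0$ consists of closed terms $f,s,r$ and two closed identifications. The types $\Map(A,A)$ and $\Map(B,B)$ are small. By Lemma~\ref{lem:closed}, the identifications therefore exist exactly when $f\circ s=\id$ and $r\circ f=\id$ as bundle maps, and they are then unique. In that case $s=r=f^{-1}$. Thus projection to $f$ identifies $\Iso(A,B)_0$, naturally in $B$, with the set of bundle isomorphisms $I.A\to I.B$ over $I$.

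By Lemma~\ref{lem:rigid}, the functor $\Iso(A,-)_0$ is isomorphic to the representable functor $F(A,-)$. Hence $T_0$ is isomorphic to the coslice $A/F$. Since $F$ is a groupoid, $A/F$ has exactly one morphism between any two objects.
\end{proof}

\section{Failure of function extensionality}\label{sec:fe}

Let $P$ be the small bundle with one point, carrying the two-element semilattice $\{\bot,\top\}$.

\begin{proposition}\label{prop:fe}
$\Sm\vDash\neg\FE$.
\end{proposition}
\begin{proof}
The base of $P\to P$ is the set of endomorphisms of $\{\bot,\top\}$. The identity and the constant map at $\bot$ thus give two distinct closed terms $f,g:P\to P$. By Lemma~\ref{lem:prop}, any two elements of $P$ are identified, so $f\sim g$ has a closed term. By Lemma~\ref{lem:closed}, $\Id(f,g)$ has empty base, so $\Id(f,g)\to0$ has a closed term. Together these give a closed term of $\FE\to0$.
\end{proof}

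\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:model}, $\Sm$ is a model of $\ITT$ with no closed term of $0$. It satisfies $\FamCUA$ by Theorem~\ref{thm:famcua} and $\neg\FE$ by Proposition~\ref{prop:fe}.
\end{proof}

\section{Variations}\label{sec:variations}

Cavallo and H\"ofer~\cite[\S6]{CH} prove the next two results by modifying the universe and the identity types in a slice of their model. Both can be read off from our construction. The first also shows why we chose semilattices.

\begin{proposition}
$\ITT+\CUA\nvdash\FamCUA$.
\end{proposition}
\begin{proof}
Replace semilattices by abelian groups. Sections~\ref{sec:model} and~\ref{sec:famcua} use \eqref{eq:positive} only in Lemma~\ref{lem:rigid}. When $I$ is the unit type, $I_1$ is trivial and that lemma is immediate. So the resulting model satisfies $\CUA$.

Now let $I$ be one point carrying $\mathbb Z/2$, and let $A$ be the constant family at $I$. Then $\Id(A,A)$ has one closed term. But $\Iso(A,A)$ has two, given by the identity and by $(v,x)\mapsto(v,v+x)$. By Lemma~\ref{lem:closed} these are not identified, so the two types are not equivalent.
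\end{proof}

Let $\CCUA$ assert that, for $A,B:\U$, the map $\Id(A,B)\to\Iso(A,B)$ has a left and a right inverse up to identifications of functions.

\begin{proposition}
$\ITT+\FamCUA\nvdash\CCUA$.
\end{proposition}
\begin{proof}
In $\Sm$, the closed types $\Id(P,P)$ and $\Iso(P,P)$ are small. By Lemma~\ref{lem:closed}, $\CCUA$ would make them isomorphic as bundles. Each has one point. The first carries $\triv$, while the second carries $\{\bot,\top\}^3$, with one factor for each of $f,s,r$.
\end{proof}

\section{Related work}\label{sec:related}

\subsection{Polynomial models}

The axiom $\FamCUA$ and Theorem~\ref{thm:main} are due to Cavallo and H\"ofer~\cite{CH}, and we keep their overall strategy. In Von Glehn's polynomial model~\cite{Glehn}, which they use, a type has shapes and positions and depends only on the shapes of its context. Our bases and semilattices play these roles. Giving identity types a trivial second layer follows Kov\'acs~\cite{Kovacs} and~\cite{CH}, and the form of our universe follows Moss~\cite{Moss}. Proposition~\ref{prop:fe} adapts Von Glehn's counterexample. Lemma~\ref{lem:prop} corresponds to the reduction to shapes in~\cite[\S4.2]{CH}. Lemma~\ref{lem:rigid} takes the place of the analysis of isomorphisms in a wild category of partial maps in~\cite[\S4.1]{CH}.

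Their route yields more than Theorem~\ref{thm:main}. It shows that the polynomial construction preserves $\FamCUA$ over any suitable base model, it shows that $\CCUA$ does not imply $\FE$, and it extends to several universes. Our proof bypasses the polynomial construction, and we do not reprove those statements.

\subsection{Models from biproducts}

Moss and Von Glehn~\cite{MvG} already use biproducts in place of extensive coproducts to obtain dependent products, in their Diller--Nahm model. The formula for our $\Pi$ types is a dependent version of the known exponential in the category of families over a category with products and finite biproducts; see Lucatelli Nunes and V\'ak\'ar~\cite{LV1,LV2}. What we add is that, over groupoids and in the presence of \eqref{eq:positive}, this structure validates familial categorical univalence.

\end{document}
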